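# Convolved subsampling without mixing: a sharp bound and exact conditions for the block bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a sample mean, the block bootstrap is a normalized $k$-fold convolution of the subsampling distribution. Tewes, Politis and Nordman showed that such convolutions inherit a normal limit from subsampling when the subsampling variance converges, and they verified this for strongly mixing data. We first give the optimal quantitative form of their theorem: a subsampling error $\delta$ and a variance error $\eta$ produce an error of order at most $\delta\log(e/\delta)+\eta$, uniformly in $k$. We then remove the mixing assumption. For stationary ergodic data and any statistic with a limit law, we find necessary and sufficient conditions under which subsampling, convolved subsampling and the block bootstrap are each consistent for all block lengths $b\to\infty$ with $b=o(n)$. No moment condition is assumed in advance. The conditions involve only two blocks at a distance comparable to their length, and they follow from an invariance principle together with convergence of the variance. The sufficiency results extend to non-stationary data. A one-dimensional central limit theorem is not enough: all three methods fail for a certain function of an iid sequence whose normalized partial sums are exactly standard normal. In a second example the block bootstrap succeeds while subsampling fails.

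## 1. Introduction

Subsampling [20, 21] and the block bootstrap [14, 16] both estimate sampling distributions from blocks of consecutive observations. For a sample mean, the bootstrap distribution is a normalized self-convolution of the subsampling distribution. Tewes, Politis and Nordman [24] built a general theory on this identity. Their basic theorem states that, if the subsampling distribution has a normal limit and its variance converges to the variance of that limit, then every convolution has the same limit. They verified these hypotheses for general statistics of strongly mixing, possibly non-stationary series. This extended the results of Radulović [22, 23] and settled a conjecture in [21].

The theory leaves open which processes satisfy its hypotheses. The available answers are sufficient conditions tied to a dependence model, such as strong mixing, association [18], near-epoch dependence [4], transforms of linear processes [26] and transforms of Gaussian processes [1, 2]. The converse statements in [23, 24] assume uniform integrability or a Lindeberg-type condition at the outset. The most attractive answer would be that, for ergodic data, block resampling works whenever the statistic is asymptotically normal and its variance converges.

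We show that this statement is false, and we determine what must be added to it. The missing ingredient is a property of two blocks whose distance is a large *fixed* multiple of the block length. It is visible in the ordinary limit theory of the statistic, so it requires no mixing coefficients and no relation between $b$ and $n$ beyond $b=o(n)$. Subsampling needs the two block statistics to be asymptotically independent on average. The bootstrap needs this only for the first two moments of one of them, but it also needs normality and convergence of the variance. We also replace the basic theorem of [24] by a finite-sample inequality of optimal order.

Section 2 describes the estimators. Section 3 gives the general results, with the characterization in Theorem 3. Section 4 applies them to mixing processes, to processes obeying an invariance principle, and to general statistics under long-range dependence. Section 5 presents the counterexamples and Section 6 concludes. Proofs are in the Appendix.

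## 2. Description of convolved subsampling estimators

### 2.1. Problem background and subsampling

Let $t_n(X_1,\dots,X_n)$ estimate a real parameter $\theta$, and let $\tau_n>0$ be scaling factors. Write
$$T_{b,i}=\tau_b\{t_b(X_i,\dots,X_{i+b-1})-\theta\},\qquad T_n=T_{n,1},$$
and let $F_n$ be the distribution function of $T_n$. A block sequence $b=b_n$ is *admissible* if $b\to\infty$ and $b/n\to0$. With $N=n-b+1$, put
$$\tilde S_n(x)=\frac1N\sum_{i=1}^N I(T_{b,i}\le x),\qquad S_n(x)=\tilde S_n\Big(x+\frac{\tau_b}{\tau_n}T_n\Big).$$
Here $S_n$ is the usual subsampling estimator and $\tilde S_n$ is its version centered at the true parameter. They have the same weak limits when $(\tau_b/\tau_n)T_n\to_p0$. This holds for every admissible $b$ if $T_n$ is tight and $\tau_n$ is regularly varying with positive index. Let $m_n$ be the mean of $\tilde S_n$, and let $\hat\sigma_n^2$ be the common variance of $S_n$ and $\tilde S_n$.

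We write $\|\cdot\|$ for the supremum norm, $\Phi_\sigma$ for the $N(0,\sigma^2)$ distribution function, $\Phi=\Phi_1$, and $\Rightarrow$ for weak convergence in probability of random distributions. Stationarity is meant in the strict sense.

### 2.2. Convolution and the block bootstrap

For a distribution $G$ with finite variance, let $G^{[k]}$ be the law of $k^{-1/2}\sum_{j=1}^k(Y_j-EY_j)$, where the $Y_j$ are iid with law $G$. The convolved subsampling estimator is
$$C_{n,k}=S_n^{[k]}=\tilde S_n^{[k]}.$$
If $t_n$ is the sample mean, $C_{n,k}$ is the moving block bootstrap distribution based on $k$ resampled blocks, and $\hat\sigma_n^2$ is the bootstrap variance [24, Section 2.2]. The standard choice is $k=\lfloor n/b\rfloor$.

More generally, a *divergent rule* is a positive integer function $\kappa(n,b)$ such that $\kappa(n,b_n)\to\infty$ whenever $b_n/n\to0$, bounded $b_n$ included. Examples are $\lfloor n/b\rfloor$ and any sequence $k_n\to\infty$.

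## 3. Fundamental results for convolved subsampling

### 3.1. An optimal bound for all levels of convolution

Put $\omega(\delta,\eta)=\min\{1,\ \delta\log(e/\delta)+\eta\}$, with $0\log(e/0)=0$.

**Theorem 1.** *There are absolute constants $0<c<C<\infty$ with the following properties. For $\sigma>0$ and a distribution $G$ with finite variance $s^2$, let $\delta=\|G-\Phi_\sigma\|$ and $\eta=|s^2/\sigma^2-1|$.*

*(i) For every such $G$,*
$$c\min\{1,\eta\}\le\sup_{k\ge1}\|G^{[k]}-\Phi_\sigma\|\le C\,\omega(\delta,\eta).$$

*(ii) For every $\delta_0\in(0,1]$ and $\eta_0\ge0$, there is a $G$ with $\delta\le\delta_0$, $\eta\le\eta_0$ and $\sup_k\|G^{[k]}-\Phi_\sigma\|\ge c\,\omega(\delta_0,\eta_0)$.*

Taking $G=S_n$ recovers Theorem 1 of [24] and attaches a rate to it. Any rate for subsampling and its variance passes to all convolutions at once, with the loss of at most one logarithm. By (ii), the logarithm cannot be removed from the inequality. The lower bound in (i) shows, with no side condition, that $\hat\sigma_n^2\to_p\sigma^2$ is necessary for consistency uniformly in $k$.

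**Remark 1.** Berry–Esseen bounds that improve when the summands are nearly normal go back to Zolotarev and Paulauskas; see Mattner [17] for the history and a sharp version. The bounds given there use third-order distances. Our proof uses the same pseudo-moment idea, but its only inputs are the Kolmogorov distance and the variance.

### 3.2. Consistency without mixing or stationarity

Let $D_n(x)=E\tilde S_n(x)$. For integers $u\ge0$, define
$$\rho_n(u,x)=\frac1N\sum_{i=1}^{N-ub}\operatorname{Cov}\{I(T_{b,i}\le x),\,I(T_{b,i+ub}\le x)\}.$$
We use the dependence condition
$$\limsup_{u\to\infty}\ \limsup_{n\to\infty}\ \rho_n(u,x)\le0\quad\text{for all $x$ outside a countable set,}\tag{3.1}$$
and the tail condition of [24, Theorem 3], in the form
$$\lim_{M\to\infty}\limsup_{n\to\infty}P\Big(\int_{|x|>M}x^2\,d\tilde S_n(x)>\epsilon\Big)=0\quad\text{for each }\epsilon>0.\tag{3.2}$$

**Theorem 2.** *Let $\{X_t\}$ be any process, let $b$ be admissible, and assume (3.1).*

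*(i) If $D_n$ converges weakly to a distribution $J$, then $\tilde S_n\Rightarrow J$.*

*(ii) If $D_n\to\Phi_\sigma$ with $\sigma>0$ and (3.2) holds, then $\hat\sigma_n^2\to_p\sigma^2$ and $\sup_k\|C_{n,k}-\Phi_\sigma\|\to_p0$.*

*(iii) Suppose that $x^2$ is uniformly integrable with respect to $\{D_n\}$ and that the variance of $D_n$ tends to $\sigma^2>0$. Then $\hat\sigma_n^2\to_p\sigma^2$, and $\|C_{n,k_n}-\Phi_\sigma\|\to_p0$ whenever $k_n\to\infty$.*

If $\{X_t\}$ has strong mixing coefficients $\alpha(\cdot)\to0$, then $|\rho_n(u,x)|\le\alpha((u-1)b+1)\to0$ for each $u\ge2$. So Theorem 2 contains Theorem 4 of [24], from which the non-stationary bootstrap results of that paper are derived. Part (iii) allows $D_n$ to be non-normal, as it typically is under heteroskedasticity.

**Remark 2.** That consistency of a resampling distribution amounts to asymptotic independence of two replicates is an idea of Hoeffding [10]; see also [3]. Two randomly chosen blocks lie at a distance of order $n$, and the usual proofs for subsampling [1, 20, 26] bound covariances at such distances. In (3.1), $u$ is held fixed as $n\to\infty$, so only distances of order $b$ enter. The reduction is an application of van der Corput's inequality.

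### 3.3. Necessary and sufficient conditions for stationary processes

Let $\{X_t\}$ be stationary and suppose that $T_n$ converges in distribution to $J$. Say that a function $g$ *decorrelates at $x$* if
$$\lim_{K\to\infty}\ \limsup_{b\to\infty}\ \Big|\frac1{Kb}\sum_{h=1}^{Kb}\operatorname{Cov}\{I(T_{b,1}\le x),\,g(T_{b,1+h})\}\Big|=0.\tag{3.3}$$
The sample size does not appear in (3.3). Consider three conditions.

- **(D)** For each continuity point $x$ of $J$, the function $I(\cdot\le x)$ decorrelates at $x$.
- **(M)** The functions $y\mapsto y$ and $y\mapsto y^2$ decorrelate at every $x\in\mathbb R$.
- **(N)** For some $\sigma>0$, $J=\Phi_\sigma$ and $\operatorname{Var}(T_n)\to\sigma^2$.

Condition (M) is used only together with (N), which makes its covariances finite for large $b$.

**Theorem 3.** *Let $\{X_t\}$ be stationary and ergodic, and let $T_n$ converge in distribution to a non-degenerate law $J$. Fix any divergent rule $\kappa$.*

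*(i) $\tilde S_n\Rightarrow J$ for every admissible $b$ if and only if (D) holds.*

*(ii) $C_{n,\kappa(n,b)}\Rightarrow J$ for every admissible $b$ if and only if (N) and (M) hold. In that case $\hat\sigma_n^2\to_p\sigma^2$ and $\|C_{n,\kappa(n,b)}-F_n\|\to_p0$.*

*(iii) $\sup_k\|C_{n,k}-F_n\|\to_p0$ for every admissible $b$ if and only if (N) and (D) hold.*

For the sample mean and $\kappa=\lfloor n/b\rfloor$, part (ii) characterizes the validity of the ordinary block bootstrap. Normality, finite variance and uniform integrability are conclusions here. In particular, the Lindeberg-type hypothesis of [24, Theorem 2] is automatic once consistency is required over the whole range of block lengths. Part (ii) also shows that all divergent rules are equivalent in this respect.

**Remark 3.** Ergodicity is used only to prove that (N) is necessary, and it is needed there. Take $X_t=\varepsilon_t+(-1)^tR$, with $\varepsilon_t$ iid $N(0,1)$ and $R$ independent, symmetric and of infinite variance. The normalized block sums differ from those of $\{\varepsilon_t\}$ by at most $|R|/\sqrt b$. All convolutions are therefore consistent by Theorem 1, although $\operatorname{Var}(T_n)=\infty$ for odd $n$.

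## 4. Applications of convolved subsampling estimation

### 4.1. General statistics under mixing

**Corollary 1.** *Let $\{X_t\}$ be stationary and strongly mixing, and let $T_n$ have a non-degenerate limit law. Then $\|C_{n,\lfloor n/b\rfloor}-F_n\|\to_p0$ for every admissible $b$ if and only if (N) holds.*

Sufficiency is due to Radulović [22] for means and to [24] in general. Necessity shows that their uniform integrability assumption cannot be weakened at all if every admissible block length is to be allowed. It is an analog for dependent data of the converse theorem of Giné and Zinn [6]. It is also related to Lahiri's observation [15] that the block bootstrap misses non-normal limits under long memory.

### 4.2. Processes obeying an invariance principle

**Corollary 2.** *Let $\{X_t\}$ be stationary. Suppose that $(T_{b,1},T_{b,1+ub})\to_d(V_0,V_u)$ as $b\to\infty$ for each integer $u\ge1$, and that the law of $(V_0,V_u)$ tends to $J\otimes J$ as $u\to\infty$. Then $\tilde S_n\Rightarrow J$ for every admissible $b$. If (N) also holds, then $\hat\sigma_n^2\to_p\sigma^2$ and $\sup_k\|C_{n,k}-F_n\|\to_p0$ for every admissible $b$.*

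Suppose that $T_n$ is a normalized partial sum of a function of the $X_t$, up to an $o_p(1)$ remainder. Suppose also that the finite-dimensional distributions of the partial sum process converge to those of $W$. Then $V_u=W(u+1)-W(u)$. The hypothesis holds if $W$ is a Brownian motion or another Lévy process. It also holds for fractional Brownian motions and Hermite processes, whose increments are shifts of a functional of white noise. Known limit theorems thus become resampling theorems with no further assumption. In the examples below, $\Sigma_n$ is the centered partial sum and the limiting variance is assumed positive.

*Projective conditions.* Let $\{X_t\}$ be stationary, ergodic and square integrable, with
$$\sum_{n\ge1} n^{-3/2}\,\|E(\Sigma_n\mid X_t,\ t\le0)\|_{L^2}<\infty.$$
Peligrad and Utev [19] proved the invariance principle with convergence of $\operatorname{Var}(\Sigma_n)/n$. Hence the block bootstrap is consistent for every admissible $b$ and every $k_n$. This includes all stationary ergodic martingale differences with finite variance.

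*Reversible Markov chains.* For a square integrable function of a stationary, ergodic, reversible chain, the invariance principle holds whenever $\operatorname{Var}(\Sigma_n)/n$ has a finite limit [13]. The same conclusion follows. In particular, the overlapping batch means estimator, which is $\hat\sigma_n^2$ up to its centering, is consistent in probability for every admissible batch size. No rate of ergodicity is needed; compare the strong consistency results in [5].

*Transforms of long-memory linear processes.* Let the linear coefficients be $j^{-\beta}L(j)$, with $1/2<\beta<1$ and $L$ slowly varying. Let the transform have power rank $p$ and satisfy Condition 1 of [26] with $\nu=2$. By Theorem 1 and Lemma 1 of [26], the partial sum process divided by $\operatorname{Var}(\Sigma_n)^{1/2}$ converges to Brownian motion if $p(2\beta-1)>1$, and to a normalized Hermite process of order $p$ if $p(2\beta-1)<1$. With this normalization, subsampling is therefore consistent for every admissible $b$, and so is the bootstrap in the Gaussian cases. Theorem 2 of [26] assumes $b\asymp n^r$ for some $r\in(0,1)$. Corollary 5 of [24] assumes in addition that $L$ is constant.

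### 4.3. General statistics under long-range dependence

For arbitrary statistics of long-memory data, the results known to us [1, 2] require an underlying Gaussian process. Condition (3.1) can be verified more widely.

Let $Y_t=\sum_{j\ge0}a_j\varepsilon_{t-j}$. The $\varepsilon_t$ are iid with mean zero, finite variance, and an absolutely continuous density $f$ satisfying $\int f'^2/f<\infty$. For some $d\in(0,1/2)$ and constants $c_0,C_0>0$, assume
$$|a_j|\le C_0(j+1)^{d-1},\quad |a_{j+1}-a_j|\le C_0(j+1)^{d-2},\quad \Big|\sum_{j\ge0}a_jz^j\Big|\ge c_0|1-z|^{-d}\ \ (|z|<1).\tag{4.1}$$
Every causal, invertible FARIMA$(p,d,q)$ filter satisfies (4.1).

**Theorem 4.** *There is a constant $C$ such that, for all integers $b\ge1$ and $u\ge3$, all $A\in\sigma(Y_t:t\le0)$ and all $B\in\sigma(Y_t:(u-1)b<t\le ub)$,*
$$|P(A\cap B)-P(A)P(B)|\le Cu^{d-1/2}.$$
*Consequently, let $X_t$ be any measurable function of $Y_t$, and let $T_n$ be any statistic with a limit law $J$. Then $\tilde S_n\Rightarrow J$ for every admissible $b$. Under (N), also $\sup_k\|C_{n,k}-F_n\|\to_p0$.*

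The proof absorbs the influence of the past into a shift of the later innovations, a device familiar from mixing theory for linear processes [8]. Under long memory the shift can be kept small because it has to match the past on only one block.

## 5. Convolved subsampling under a central limit theorem alone

By Corollary 2, a suitable bivariate limit theorem is enough for block resampling. A univariate one is not, even when it holds exactly at every sample size. In this section $T_n=\sqrt n\,\bar X_n$.

**Theorem 5.** *Let $\beta_n\to\infty$, however slowly. There are two stationary sequences with the following common properties. Each is a measurable function of the shifts of an iid sequence, and hence ergodic. Each consists of pairwise independent $N(0,1)$ variables, and $T_n$ is exactly $N(0,1)$ for every $n$.*

*(i) For the first sequence, let $b$ be admissible with $b_n\ge\beta_n$, and let $k_n$ be arbitrary. Then each of $S_n\Rightarrow\Phi$, $\hat\sigma_n^2\to_p1$ and $C_{n,k_n}\Rightarrow\Phi$ fails along every subsequence.*

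*(ii) For the second sequence, $C_{n,k_n}\Rightarrow\Phi$ for every admissible $b$ and every $k_n\to\infty$. However, $S_n\Rightarrow\Phi$ fails along every subsequence whenever $b$ is admissible and $b_n\ge\beta_n$.*

Part (i) shows that (D) and (M) cannot be dropped from Theorem 3. Part (ii) shows that, under (N), condition (M) is strictly weaker than (D). Subsampling is usually regarded as the more widely valid method, but there are processes for which only the bootstrap works.

**Remark 4.** The restriction $b_n\ge\beta_n$ is unavoidable. For any stationary ergodic process satisfying (N), the ergodic theorem and a diagonal argument give some slowly growing $b_n$ for which $\tilde S_n$ and $\hat\sigma_n^2$ are consistent.

**Remark 5.** The construction modifies the Lévy–Ciesielski expansion of Brownian motion. It uses unbalanced Haar functions [7] on a random Cartesian tree [25]. Coupling variables through a hidden random sign is a standard device for producing pairwise independent sequences; see [11].

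## 6. Concluding remarks

For stationary ergodic data, the validity of block resampling over all admissible block lengths is decided at the two ends of that range. Very short blocks force normality and convergence of the variance on the bootstrap. Blocks that are a small fixed fraction of the sample force the decorrelation conditions. Together these requirements suffice for every block length in between.

Theorem 3 concerns the whole range of block lengths, and one particular sequence $b_n$ may work when its conditions fail. For non-stationary data, Theorem 2 gives sufficient conditions only. All consistency statements are in probability and for deterministic block lengths.

## Appendix A. Proofs of the main results

Throughout, $Z$ and $Z'$ are independent $N(0,1)$ variables, and $\widehat G$ is the characteristic function of $G$. We use freely the standard facts on weak convergence, uniform integrability and ergodicity in [12]. In particular, $G_n\Rightarrow J$ if and only if $\widehat G_n(t)\to_p\widehat J(t)$ for each $t$.

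### Proof of Theorem 1

Take $\sigma=1$. In this proof, $C$ and $c$ are absolute constants that may change from line to line.

*Upper bound.* The case $\delta=0$ is trivial. Put $L=\log(e/\delta)$, $\epsilon=\delta L+\eta$ and $R=\sqrt{2L}$. We may assume that $\epsilon$ is below a small absolute constant, so that $R$ is large. Let $Y\sim G$, $m=EY$ and $\Delta=G-\Phi$. A median of $G$ lies in $[-1,1]$, so $|m|\le1+s\le3$.

We have
$$s^2-1+m^2=2\int_0^\infty x\{P(|Y|>x)-P(|Z|>x)\}\,dx.$$
The part of the integral over $[0,R]$ is at most $\delta R^2$ in absolute value, and $\int_R^\infty xP(|Z|>x)\,dx\le e^{-L}\le\delta$. Hence $\int_R^\infty xP(|Y|>x)\,dx\le C(\epsilon+m^2)$, and so
$$\int_{|x|>R}|x\Delta(x)|\,dx\le C(\epsilon+m^2).$$
Since $m=-\int\Delta$, it follows that
$$|m|\le\int|\Delta|\le2R\delta+C(\epsilon+m^2)/R.$$
Here $2R\delta=4\delta L/R$. The term in $m^2$ can be absorbed on the left because $|m|\le3$ and $R$ is large. Thus
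$$|m|\le\int|\Delta|\le C\epsilon/R,\qquad\int|x\Delta(x)|\,dx\le C\epsilon.\tag{A.1}$$

Suppose first that $k\le4L$. Replacing one summand at a time by a normal variable, and then centering, gives
$$\|G^{[k]}-\Phi\|\le k\delta+\sqrt k\,|m|\le C\epsilon.$$

Now let $k>4L$. Put $\gamma(u)=e^{-u^2/2}$ and $f(u)=e^{-ium}\widehat G(u)$. Integration by parts gives $\widehat G(u)-\gamma(u)=-iu\int e^{iux}\Delta(x)\,dx$. By (A.1),
$$|\widehat G(u)-\gamma(u)|\le C\epsilon|u|/R,\qquad|\widehat G(u)-\gamma(u)-ium|\le C\epsilon u^2.$$
For $|u|\le1$ we also have $|\gamma(u)+ium-e^{ium}\gamma(u)|\le(m^2+|m|)u^2/2$. Therefore
$$|f(u)-\gamma(u)|\le C\epsilon u^2,\qquad|f(u)|\le e^{-u^2/4}\qquad(|u|\le1).$$
For $1\le|u|\le1/\epsilon$, we have $|f(u)|\le e^{-1/2}+C/R\le e^{-1/4}$. Esseen's smoothing inequality [9, Section XVI.3], with cutoff $\sqrt k/\epsilon$, now gives
$$\begin{aligned}\|G^{[k]}-\Phi\|&\le C\int_0^{1/\epsilon}|f(u)^k-\gamma(u)^k|\,\frac{du}u+C\epsilon\\&\le C\epsilon\int_0^1ku\,e^{-(k-1)u^2/4}\,du+Ce^{-k/4}\log(1/\epsilon)+C\epsilon.\end{aligned}$$
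This is at most $C\epsilon$, because $e^{-k/4}\le\delta$ and $\log(1/\epsilon)\le L$.

*Lower bounds.* As $k\to\infty$, $G^{[k]}$ tends to $N(0,s^2)$, whose Kolmogorov distance from $\Phi$ is at least $c\min\{1,\eta\}$. This completes (i).

For (ii), it suffices to attain each term of $\omega$ separately. First mix $\Phi$ with two symmetric atoms of total mass $\delta_0$, placed so that the variance is $1+\eta_0$. By (i), this attains $c\min\{1,\eta_0\}$.

Next choose $z$ with $P(|Z|>z)=\delta_0/2$, and let $G_0$ be the law of $ZI(|Z|\le z)$. Then $\|G_0-\Phi\|\le\delta_0/2$. The variance of $G_0$ falls short of $1$ by at least $z^2\delta_0/2\ge c\delta_0\log(e/\delta_0)$. By (i), some $k$ satisfies $\|G_0^{[k]}-\Phi\|\ge c\delta_0\log(e/\delta_0)$. Mix $G_0$ with two symmetric atoms of total mass $p$, placed so that the variance is $1$. The resulting $G$ has $\eta=0$, $\delta\le\delta_0/2+p$ and $\|G^{[k]}-G_0^{[k]}\|\le kp$. A small enough $p$ finishes the proof. ∎

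### Three lemmas

**Lemma 1.** *Assume (3.2), for any block sequence. (i) If $\tilde S_n\Rightarrow\Phi_\sigma$, then $m_n\to_p0$ and $\hat\sigma_n^2\to_p\sigma^2$. (ii) If $k=k_n\to\infty$, then $\widehat C_{n,k}(t)-\exp(-t^2\hat\sigma_n^2/2)\to_p0$ for each $t$.*

These facts are essentially contained in Theorems 2 and 3 of [24].

*Proof.* Part (i) follows by truncation. For (ii), note that $m_n$ and $\hat\sigma_n^2$ are $O_p(1)$, so the centered law $S_n^\circ$ of $\tilde S_n$ also satisfies (3.2). Taylor's formula, with $|z^k-w^k|\le k|z-w|$ for $|z|,|w|\le1$, bounds the difference by
$$t^2\int y^2\min\{1,|ty|/\sqrt k\}\,dS_n^\circ(y)+\frac{t^4\hat\sigma_n^4}{8k}.$$
This tends to zero in probability. ∎

**Lemma 2.** *For each $b$, let $(a_{b,i})_{i\ge1}$ be stationary and centered, with $|a_{b,i}|\le B$. Put $c_b(h)=Ea_{b,1}a_{b,1+h}$ and $r_K=\limsup_b|(Kb)^{-1}\sum_{h=1}^{Kb}c_b(h)|$. Then, for every admissible $b$,*
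$$\limsup_{n\to\infty}E\Big(\frac1N\sum_{i=1}^Na_{b,i}\Big)^2\le\limsup_{K\to\infty}r_K.$$

*Proof.* Fix $K$ and put $w=Kb$. The average over one window of length $w$ has variance
$$v_{K,b}=\frac{c_b(0)}w+\frac2{w^2}\sum_{l=1}^{w-1}\sum_{h=1}^lc_b(h).$$
For $jb\le l<(j+1)b$, the inner sum differs from $\sum_{h=1}^{jb}c_b(h)$ by at most $B^2b$. Hence
$$\limsup_bv_{K,b}\le\frac2{K^2}\sum_{j=1}^{K-1}jr_j+\frac{2B^2}K.$$
Split $\{1,\dots,N\}$ into such windows and a remainder. By Minkowski's inequality, the full average has $L^2$ norm at most $v_{K,b}^{1/2}+BKb/N$. Let $n\to\infty$ and then $K\to\infty$. ∎

**Lemma 3.** *Let $e(n,b)\ge0$, and suppose that $e(n,b_n)\to0$ for every admissible sequence. Then*
$$\lim_{K\to\infty}\sup\{e(n,b):b\ge K,\ n\ge Kb\}=0.$$

*Proof.* Otherwise $e$ is bounded away from zero along pairs $(n_j,l_j)$ with $l_j\ge j$, $n_j\ge jl_j$ and $n_j$ increasing. Put $b_{n_j}=l_j$, and $b_n=\lfloor\sqrt n\rfloor$ for all other $n$. This sequence is admissible, a contradiction. ∎

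We also use, for $p\in\{1,2\}$ and $M>0$, the truncation
$$g_M(y)=\{\max(-M,\min(y,M))\}^p=M^p-\int_{-M}^Mp\,x^{p-1}I(y\le x)\,dx.\tag{A.2}$$
It satisfies $|y^p-g_M(y)|\le|y|^pI(|y|>M)$.

### Proof of Theorem 2

Fix an $x$ for which (3.1) holds. Let $a_i=I(T_{b,i}\le x)-P(T_{b,i}\le x)$ for $1\le i\le N$, and $a_i=0$ otherwise. For an integer $K\ge2$,
$$K\sum_ia_i=\sum_i\sum_{j=0}^{K-1}a_{i+jb},$$
and at most $N+Kb$ of the inner sums are nonzero. Apply the Cauchy–Schwarz inequality to the outer sum and take expectations:
$$\begin{aligned}\operatorname{Var}\tilde S_n(x)&\le\frac{N+Kb}{K^2N}\Big\{K\rho_n(0,x)+2\sum_{u=1}^{K-1}(K-u)\rho_n(u,x)\Big\}\\&\le\Big(1+\frac{Kb}N\Big)\Big\{\frac1K+\frac2K\sum_{u=1}^{K-1}\rho_n(u,x)^+\Big\}.\end{aligned}$$
Letting $n\to\infty$ and then $K\to\infty$ gives $\tilde S_n(x)-D_n(x)\to0$ in $L^2$. This proves (i). Part (ii) follows from (i), Lemma 1(i) and Theorem 1.

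For (iii), (A.2) and dominated convergence give $\int g_M\,d(\tilde S_n-D_n)\to0$ in $L^1$. By uniform integrability, the same holds with $g_M(y)$ replaced by $y$ or $y^2$. Hence $\hat\sigma_n^2\to_p\sigma^2$. Markov's inequality gives (3.2), and Lemma 1(ii) completes the proof. ∎

### Proof of Theorem 3

We first note a consequence of (N). The variables $T_b-ET_b$ are bounded in $L^2$ for large $b$, and $T_b$ is tight, so $ET_b$ is bounded. Thus $T_b$ is uniformly integrable, $ET_b\to0$ and $ET_b^2\to\sigma^2$. It follows that $T_b^2$ is uniformly integrable for large $b$, and (3.2) holds for every admissible $b$.

Next, let $g$ be a function such that
$$e(n,b)=E\Big|\frac1N\sum_{i=1}^Ng(T_{b,i})-Eg(T_b)\Big|\to0\quad\text{for every admissible }b.\tag{A.3}$$
By stationarity, the absolute value in (3.3) is at most $e(Kb+b-1,b)$. Lemma 3 therefore shows that (A.3) implies (3.3) at every $x$.

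*Part (i).* If (D) holds, apply Lemma 2 to $I(T_{b,i}\le x)-F_b(x)$ at each continuity point $x$ of $J$. Conversely, $\tilde S_n\Rightarrow J$ gives (A.3) for $g=I(\cdot\le x)$ at each such $x$, and hence (D).

*Sufficiency in (ii).* Fix $p\in\{1,2\}$ and put $\epsilon_M=E|\sigma Z|^pI(|\sigma Z|>M)$. By (A.2), the average of $\operatorname{Cov}\{g_M(T_{b,1}),T_{b,1+h}^p\}$ over $1\le h\le Kb$ is an integral over $x\in[-M,M]$ of the averages in (3.3), with a bounded weight. Those averages are uniformly bounded for large $b$. By (M), Fatou's lemma and dominated convergence, the integral tends to zero as $b\to\infty$ and then $K\to\infty$.

Replacing $T_{b,1+h}^p$ by $g_M(T_{b,1+h})$ changes each covariance by at most $2M^pE|T_b|^pI(|T_b|>M)$, which tends to $2M^p\epsilon_M$. Lemma 2, applied to $g_M(T_{b,i})-Eg_M(T_b)$, gives
$$\limsup_nE\Big|\frac1N\sum_{i=1}^NT_{b,i}^p-ET_b^p\Big|\le(2M^p\epsilon_M)^{1/2}+2\epsilon_M.$$
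The right side tends to zero as $M\to\infty$, because normal tails decay faster than any power. Thus $\hat\sigma_n^2\to_p\sigma^2$, and Lemma 1(ii) gives $C_{n,\kappa(n,b)}\Rightarrow\Phi_\sigma$. Since $\Phi_\sigma$ is continuous, also $\|C_{n,\kappa(n,b)}-F_n\|\to_p0$.

*Necessity in (ii).* Let $v_b=\operatorname{Var}(T_b)$, with $v_b=\infty$ if $T_b\notin L^2$. We claim that, for *fixed* $b$, $t\ne0$ and $k=\kappa(n,b)$,
$$\widehat C_{n,k}(t)\to_p\exp(-t^2v_b/2)\quad\text{as }n\to\infty.\tag{A.4}$$
If $v_b<\infty$, the ergodic theorem gives (3.2) and $\hat\sigma_n^2\to v_b$, so Lemma 1(ii) applies. If $v_b=\infty$, we use $1-\cos y\ge y^2/4$ for $|y|\le1$. Once $\sqrt k\ge|t|M$,
$$\begin{aligned}|\widehat C_{n,k}(t)|^2&=\Big[1-\iint\Big\{1-\cos\frac{t(x-y)}{\sqrt k}\Big\}d\tilde S_n(x)\,d\tilde S_n(y)\Big]^k\\&\le\exp\Big\{-\frac{t^2}4\iint_{|x-y|<M}(x-y)^2\,d\tilde S_n(x)\,d\tilde S_n(y)\Big\}.\end{aligned}$$
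Almost surely $\tilde S_n\to F_b$ weakly. So the lower limit of the last integral is at least the same integral under $F_b\otimes F_b$, which diverges as $M\to\infty$. This proves (A.4).

Apply Lemma 3 to $e(n,b)=E|\widehat C_{n,\kappa(n,b)}(t)-\widehat J(t)|$. Together with (A.4), it gives $\exp(-t^2v_b/2)\to\widehat J(t)$ as $b\to\infty$, for every $t\ne0$. Since $\widehat J$ does not vanish near zero, $v_b$ has a finite limit $\sigma^2$, and $J=N(0,\sigma^2)$. Non-degeneracy gives $\sigma>0$. Hence (N) holds.

Now let $b$ be admissible. Lemma 1(ii) and the assumed consistency give $\hat\sigma_n^2\to_p\sigma^2$. Put
$$Q_n=\frac1N\sum_{i=1}^NT_{b,i}^2=\hat\sigma_n^2+m_n^2.$$
Then $EQ_n\to\sigma^2$, and $(\sigma^2-Q_n)^+\to0$ in $L^1$ by bounded convergence. Hence $Q_n\to\sigma^2$ in $L^1$. Also $Em_n^2=EQ_n-E\hat\sigma_n^2\to0$ by Fatou's lemma. Thus (A.3) holds for $y$ and $y^2$, which gives (M).

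*Part (iii).* Under (N) and (D), part (i), Lemma 1(i) and Theorem 1 give the conclusion. Conversely, the choice $k=\lfloor n/b\rfloor$ gives (N) and $m_n\to_p0$, as just shown. Since $C_{n,1}(x)=\tilde S_n(x+m_n)$, the choice $k=1$ then gives $\tilde S_n\Rightarrow J$. Part (i) yields (D). ∎

### Proofs of Corollaries 1 and 2

A stationary, strongly mixing process is ergodic. The average in (3.3) for an indicator $g$ is at most $1/K+b^{-1}\sum_{j=1}^{Kb}\alpha(j)$ in absolute value, and the second term tends to zero as $b\to\infty$. So (D) holds, and Corollary 1 follows from Theorem 3(ii) and (iii).

In Corollary 2, at each continuity point $x$ of $J$,
$$\rho_n(u,x)\to P(V_0\le x,\,V_u\le x)-J(x)^2.$$
This limit tends to zero as $u\to\infty$, so (3.1) holds. Since $D_n=F_b$ and (N) implies (3.2), Theorem 2 applies. ∎

### Proof of Theorem 4

Here $\|\cdot\|_2$ is the $\ell^2$ norm, and constants do not depend on $u$ or $b$. For $t\ge1$, let $\mu_t=\sum_{s\le0}a_{t-s}\varepsilon_s$ be the contribution of the past to $Y_t$. By (4.1),
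$$E\mu_t^2\le Ct^{2d-1},\qquad E(\mu_{t+1}-\mu_t)^2\le Ct^{2d-3}.$$
Let $\chi_t$ equal $1$ on $[(u-1)b,ub]$, vanish outside $((u-2)b,(u+1)b)$, and be linear in between. Put $y_t=\chi_t\mu_t$, extended by zero, and $\nabla y_t=y_t-y_{t-1}$. Since $(u-2)b\ge ub/3$,
$$E\|y\|_2^2\le Cb(ub)^{2d-1},\qquad E\|\nabla y\|_2^2\le Cb^{-1}(ub)^{2d-1}.$$

Let $y(z)=\sum_ty_tz^t$, and define $h_1,h_2,\dots$ by
$$\sum_{t\ge1}h_tz^t=y(z)\Big/\sum_{j\ge0}a_jz^j,\qquad|z|<1.$$
The $h_t$ depend only on $(\varepsilon_s)_{s\le0}$, and $\sum_{s=1}^ta_{t-s}h_s=y_t$. By (4.1), Parseval's identity and Hölder's inequality,
$$\|h\|_2^2\le\frac1{2\pi c_0^2}\int_{-\pi}^\pi|1-e^{i\lambda}|^{2d}|y(e^{i\lambda})|^2\,d\lambda\le c_0^{-2}\|y\|_2^{2-2d}\|\nabla y\|_2^{2d}.$$
A second application of Hölder's inequality gives $E\|h\|_2^2\le Cb^{1-2d}(ub)^{2d-1}=Cu^{2d-1}$.

For $(u-1)b<t\le ub$, we have $Y_t=\sum_{s=1}^ta_{t-s}(\varepsilon_s+h_s)$. Let $\pi_B$ be the probability that $B$ would have if every $h_s$ were replaced by zero. It is a constant. With $\mathcal J=\int f'^2/f$, we have
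$$\int\{\sqrt{f(x-h_s)}-\sqrt{f(x)}\}^2\,dx\le\mathcal Jh_s^2/4.$$
Squared Hellinger distance is subadditive over product measures, and Hellinger distance dominates total variation. Hence
$$|P(B\mid\varepsilon_s,\ s\le0)-\pi_B|\le\sqrt{\mathcal J}\,\|h\|_2/2.$$
Multiply the difference on the left by $I_A-P(A)$ and take expectations to obtain the stated bound. It implies (3.1) for every statistic, and Theorem 2 gives the remaining assertions. ∎

### Proof of Theorem 5

*Step 1: a random Haar basis.* Let $U_g$, $g\in\mathbb Z$, be iid uniform labels. We think of $g$ as the gap between times $g$ and $g+1$, and call it a node. Let $l(g)<g<r(g)$ be the nearest nodes on either side with larger labels. The integer interval $I_g=(l(g),r(g)]$ has two *halves*, $(l(g),g]$ and $(g,r(g)]$, of sizes $p$ and $q$, say. Define
$$h_g=\sqrt{\frac{pq}{p+q}}\,\Big(\frac1p1_{(l(g),g]}-\frac1q1_{(g,r(g)]}\Big),\qquad\Lambda_g(a)=\sum_{t\le a}h_g(t).$$
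The function $\Lambda_g$ is a nonnegative tent on $[l(g),r(g)]$, with peak $\sqrt{pq/(p+q)}$ at $g$.

If $I_g$ and $I_{g'}$ meet and $U_{g'}<U_g$, then $I_{g'}$ lies in one half of $I_g$. So the $h_g$ are orthonormal in $\ell^2(\mathbb Z)$. A half of $I_g$ with at least two points equals $I_{g'}$, where $g'$ is its interior gap with the largest label. We call $g'$ the left child $g^-$ or the right child $g^+$ of $g$. When both exist, they are *siblings*.

Every $I_g$ is a half of the interval of whichever of $l(g)$ and $r(g)$ has the smaller label. In the same way, every singleton is a half of some interval. Thus $\mathcal L(t)=\{g:t\in I_g\}$ is an infinite chain of nodes with increasing intervals. If $I'$ is a half of $I_g$, then $1_{I'}/|I'|-1_{I_g}/|I_g|$ is a multiple of $h_g$. Telescoping along $\mathcal L(t)$ shows that $1_{\{t\}}$ lies in the closed span of the $h_g$. They therefore form an orthonormal basis.

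*Step 2: the process.* For each $j\ge1$, choose $\pi_j\in(0,1)$ such that $n\pi_j\le1/2$ for all $n$ with $\beta_n\le2^j$. There are only finitely many such $n$. Let $\Theta_j(\cdot)$ be a stationary sequence of fair signs which, at each step, is replaced by a fresh fair sign with probability $\pi_j$. Its correlation at lag $h$ is $(1-\pi_j)^{|h|}$. Take these sequences independent of each other and of $U$. Define
$$j(g)=\lfloor\log_2|I_g|\rfloor,\qquad\zeta_g=\Theta_{j(g)}(g),\qquad\mathcal G=\sigma(U,\Theta).$$

For the first sequence, let $\psi(x)=\operatorname{sign}(x)$. For the second, let $\psi(x)=\operatorname{sign}(|x|-z_0)$, where $z_0$ is the median of $|Z|$. In both cases $E\psi(Z)=0$. Given $\mathcal G$, give each sibling pair coefficients $(\xi_{g^-},\xi_{g^+})$ with density
$$\phi(x)\phi(y)\{1+\zeta_g\psi(x)\psi(y)\},$$
where $\phi$ is the standard normal density. Give each node without a sibling an $N(0,1)$ coefficient. Distinct pairs and unpaired nodes are conditionally independent. Every $\xi_g$ is conditionally $N(0,1)$, and each $\zeta_g$ is a fair sign given $U$. This gives the key property:

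(∗) *Given $U$, the coefficients in any set of nodes containing at most one sibling pair are iid $N(0,1)$.*

Set $X_t=\sum_{g\in\mathcal L(t)}h_g(t)\xi_g$. By (∗), the series converges almost surely and in conditional $L^4$. All the randomness can be generated from iid vectors attached to the gaps, by rules that commute with the shift. So $\{X_t\}$ is a function of the shifts of an iid sequence.

*Step 3: exact normality.* For $s<t$, the set $\mathcal L(s)\cup\mathcal L(t)$ contains at most one sibling pair. Indeed, such a pair must consist of the children of the gap with the largest label among $s,\dots,t-1$. By (∗) and Parseval's identity, $X_s$ and $X_t$ are independent $N(0,1)$ variables.

Next,
$$T_{b,a+1}=\sum_vc_v\xi_v,\qquad c_v=b^{-1/2}\{\Lambda_v(a+b)-\Lambda_v(a)\},\qquad\sum_vc_v^2=1.$$
The weight $c_v$ vanishes unless $v\in\mathcal L(a+1)\cup\mathcal L(a+b)$. By (∗), $T_{b,a+1}$ is exactly $N(0,1)$.

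*Step 4: an empirical moment that does not converge.* Let $b\ge2$, and let $g=g(a)$ have the largest label among $a+1,\dots,a+b-1$. Then
$$c_{g^-}=-b^{-1/2}\Lambda_{g^-}(a)\le0,\qquad c_{g^+}=b^{-1/2}\Lambda_{g^+}(a+b)\ge0.$$
Put $W_a=|c_{g^-}c_{g^+}|\le1/2$, with $W_a=0$ if a child is missing.

Given $\mathcal G$, the part of $T_{b,a+1}$ not coming from $g^\pm$ is a centered normal variable $V$, independent of $(\xi_{g^-},\xi_{g^+})$. For an integer $\nu\ge1$, the conditional $\nu$th moment of $T_{b,a+1}$ therefore exceeds $EZ^\nu$ by
$$\zeta_g\,E\{(V+c_{g^-}Z+c_{g^+}Z')^\nu\psi(Z)\psi(Z')\mid\mathcal G\},$$
where $Z,Z'$ are independent of everything else. Take $\nu=2$ for the first sequence and $\nu=4$ for the second. Expanding the power gives
$$E(T_{b,a+1}^\nu\mid\mathcal G)=EZ^\nu+\lambda\,\zeta_{g(a)}W_a^{\nu/2},\tag{A.5}$$
with $\lambda=-2(E|Z|)^2$ and $\lambda=6\{EZ^2\psi(Z)\}^2$, respectively. Both constants are nonzero.

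Call $a$ *good* if the five largest labels in $a+[-4b,5b]$, taken in decreasing order, are located in
$$a+[-4b,-3b],\quad a+[4b,5b],\quad a+[b/3,2b/3],\quad a+[-2b,-b],\quad a+[2b,3b].$$
The probability of this event does not depend on $a$ and tends to $9^{-4}/27$ as $b\to\infty$. For good $a$, the five locations are $l(g)$, $r(g)$, $g$, $g^-$ and $g^+$, in that order. The tents of $g^-$ and $g^+$ then have peaks of height at least $\sqrt{b/2}$. Their values at $a$ and $a+b$, respectively, are at least one eighth of the peak. Hence $W_a\ge1/128$. Moreover $7b\le|I_g|\le9b$, so $j(g)$ takes at most two values over all good $a$, and $2^{j(g)}\ge b$.

Now let $b$ be admissible with $b\ge\beta_n$, and put
$$R_n=\frac1N\sum_{a=0}^{N-1}\zeta_{g(a)}W_a^{\nu/2}.$$
Given $U$, all correlations among the $\zeta_g$ are nonnegative. For good $a,a'$ with the same value of $j(g)$, the correlation is at least $(1-\pi_j)^n\ge1/2$. If $\Gamma_n$ is the fraction of good indices, it follows that
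$$E(R_n^2\mid U)\ge\tfrac14\,128^{-\nu}\,\Gamma_n^2.$$
Since $|R_n|\le1$ and $E\Gamma_n$ has a positive limit, $\liminf_nE|R_n|>0$. By (A.5) and Jensen's inequality,
$$\liminf_{n\to\infty}E\Big|\frac1N\sum_{i=1}^NT_{b,i}^\nu-EZ^\nu\Big|>0.\tag{A.6}$$

*Step 5: failure of the estimators.* Each $T_{b,i}$ is $N(0,1)$. If $\tilde S_n\Rightarrow\Phi$ along a subsequence, truncation would give convergence in $L^1$ of the $\nu$th moment of $\tilde S_n$, contradicting (A.6). Since $\sqrt{b/n}\,T_n\to_p0$, the estimator $S_n$ fails as well. This applies to both sequences.

Consider the first sequence, and let $Q_n=N^{-1}\sum_iT_{b,i}^2$. We have $Q_n\ge\hat\sigma_n^2$ and $EQ_n=1$. If $\hat\sigma_n^2\to_p1$ along a subsequence, then $Q_n\to1$ in $L^1$ along it, again contradicting (A.6).

Finally, let $\hat\mu_4$ be the fourth central moment of $\tilde S_n$, so that $E\hat\mu_4\le48$. For every $k$, the fourth moment of $C_{n,k}$ is
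$$\hat\mu_4/k+3(1-1/k)\hat\sigma_n^4\le3\hat\mu_4.$$
So $C_{n,k_n}\Rightarrow\Phi$ along a subsequence would force its variance $\hat\sigma_n^2$ to tend to $1$, which we have excluded. This proves (i).

*Step 6: success of the bootstrap for the second sequence.* Here $\psi$ is even, so the conditional law of the coefficients is unchanged when any one of them changes sign. A product of at most four coefficients therefore has conditional mean zero, unless it has the form $\xi_v^2$ or $\xi_v^2\xi_{v'}^2$. Such products involve at most two nodes, so (∗) applies to them.

Thus, given $U$, the mixed moments of the $\xi_v$ up to order four are those of iid $N(0,1)$ variables. By Parseval's identity, the same is true of the $X_t$. Consequently $N^{-1}\sum_iT_{b,i}$ and $N^{-1}\sum_iT_{b,i}^2$ have means $0$ and $1$ and variances $O(b/N)$, exactly as for iid normal data. Hence $\hat\sigma_n^2\to_p1$ for every admissible $b$. Condition (3.2) holds because each $T_{b,i}$ is $N(0,1)$. Lemma 1(ii) now gives $C_{n,k_n}\Rightarrow\Phi$ whenever $k_n\to\infty$, which proves (ii). ∎
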